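# A short proof of Woodward's theorem on the heat flow for framed bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodward proved that the gradient flow of the norm-square of the loop group moment map, on the moduli space of framed flat bundles over a cut surface, exists for all time, converges, and stratifies the space by complex submanifolds. We give a shorter and more elementary proof. Existence comes from one contraction in an affine space, convergence from the integrality of degrees of line bundles, and the stratification from two applications of Stokes' theorem. The proof covers every genus and every Sobolev index $s>1/2$.

## 1. Introduction

### The theorem

Let $K\subset SU(n)$ be compact, connected and simply connected. Let $G\subset SL(n,\mathbb C)$ be its complexification, and fix an invariant inner product on its Lie algebra $\mathfrak k$.

Let $\Sigma$ be a closed connected Riemann surface of genus $g_\Sigma$ with a conformal metric, and let $S\subset\Sigma$ be a smoothly embedded oriented circle. We scale the metric so that $S$ has length 1. Cutting along $S$ gives a possibly disconnected surface $X$ with $\partial X=S_+-S_-$.

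For $s>1/2$, let $\mathcal A_s$ be the space of $H^s$ connections on $X\times K$. Let $\mathcal M_s$ be the space of flat ones, modulo $H^{s+1}$ gauge transformations equal to 1 on $\partial X$. Its tangent space at $[A]$ is $\ker d_A\cap\ker d_A^*$. The $L^2$ metric and the Hodge star make it a Kähler manifold. The loop group $LG=H^{s+1/2}(S,G)$ acts holomorphically by changing both framings at once; see (F5) below. We define $LK$ similarly.

The *jump* of a 1-form $w$ on $X$ is the function
$$\Phi w=w|_{S_+}(\partial_\theta)-w|_{S_-}(\partial_\theta)$$
on $S$, where $\theta$ is arclength. For a connection $A$ we always write
$$\xi=\Phi A,\qquad f(A)=\tfrac12\int_S|\xi|^2 ,$$
and $u$ denotes the solution of $d_A^*d_Au=0$, $u|_{S_\pm}=\xi$. The downward gradient flow of $f$ on $\mathcal M_s$ is
$$\tfrac{d}{dt}[A]=-*d_Au. \tag{1}$$

**Theorem.** *Let $s>1/2$, and let the genus be arbitrary.*

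**(A)** *Each $x\in\mathcal M_s$ is the initial point of a unique continuous solution $x_t$, $0\le t<\infty$, of (1). It is continuous in $(t,x)$ and smooth in $x$.*

**(B)** *The solution converges in $\mathcal M_s$ to a critical point $x_\infty$ of $f$. For a connected component $\Gamma$ of the critical set, put $\mathcal M_\Gamma=\{x:x_\infty\in\Gamma\}$. Then $(t,x)\mapsto x_t$ is a deformation retraction $[0,\infty]\times\mathcal M_\Gamma\to\mathcal M_\Gamma$ onto $\Gamma$.*

**(C)** *Each $\mathcal M_\Gamma$ is an $LG$-invariant complex, hence Kähler, submanifold of finite codimension. There are finitely many strata of each codimension, and the semistable locus $\{x:f(x_\infty)=0\}$ is open.*

### Previous work

The theorem is due to Woodward [W]. He proves (A) in §4, (B) for $s\ge1$ in §5, and the submanifold statement for $s\geq1$ and $g_\Sigma\ge2$ in §6.3. His is the only proof I know. It is modelled on Råde's analysis of the Yang–Mills flow [R] and on Kirwan's finite-dimensional theory [K]. Bott, Tolman and Weitsman [BTW] study the norm-square of a loop group moment map by finite-dimensional approximation, without constructing this flow.

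### What is new

Each of the three main steps of [W] is replaced.

| Step | In [W] | Here |
|---|---|---|
| Existence | Nonlinear gauge slices, lower bounds on their size, Sobolev spaces of fractional order in time | The flow is lifted to $\mathcal A_s$, where it is a semilinear perturbation of one fixed scalar equation |
| Convergence | Fredholm theory of the Hessian, Lyapunov–Schmidt reduction, Łojasiewicz's theorem on analytic functions | An explicit gradient inequality, read off from the Chern–Weil formula |
| Strata | The prequantum line bundle, density of stable points, the stable manifold theorem, Kirwan's minimizing manifolds | The exact identities (11) and (12) |

The restrictions $s\ge1$ and $g_\Sigma\ge2$ disappear. The proof also gives the convergence rate $O(t^{-\beta})$ for every $\beta<1/2$. The applications in [W, §7] are not revisited.

Several ideas are borrowed.

- Deducing convergence from a gradient inequality is Łojasiewicz's argument, applied to moment maps by Neeman [N] and Duistermaat (see [L]). Our exponent is familiar in finite dimensions [N], [W, Appendix B]; compare also [R].
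- The maximum principle in Proposition 4 and the identity (11) are boundary analogues of estimates of Donaldson [D1]. See [Tr] for the Yang–Mills analogue of Lemma 8.
- The local model of a stratum and its codimension are those of Atiyah–Bott [AB] and Kirwan [K].

No result of [W] is used.

## 2. Conventions and standard facts

We write $\|\cdot\|_r$ and $|\cdot|_r$ for the $H^r$ norms on $X$ and on $S$, and $(\cdot,\cdot)$ for the $L^2$ product on $X$. A map on $X$ is *matched* if its values on $S_+$ and $S_-$ agree. Let $\mathcal K_s\subset\mathcal G_s$ be the groups of matched $H^{s+1}$ maps to $K$ and to $G$.

We identify a $\mathfrak k$-valued 1-form with its $(0,1)$-part, so that $*$ becomes multiplication by $i$. A map $g:X\to G$ acts by
$$(g\cdot A)^{0,1}=gA^{0,1}g^{-1}-\bar\partial g\,g^{-1}.$$

For matched $\phi$, Stokes' theorem reads
$$\int_S\langle\Phi w,\phi\rangle=(*d_A\phi,w)+\int_X\langle\phi,d_Aw\rangle. \tag{2}$$
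In particular $df(w)=(*d_Au,w)$ when $d_Aw=0$, which explains (1).

Let $\nabla$ be a flat unitary connection on a trivial Hermitian bundle over $X$, with jump $\Xi$, and let $\sigma$ be a matched holomorphic section. Then $*\nabla\sigma=-i\nabla\sigma$ is $\nabla$-closed, so the same formula gives
$$\|\nabla\sigma\|_0^2=\int_S\langle -i\,\Xi\sigma,\sigma\rangle. \tag{3}$$

We use the following standard facts, none of which concerns the flow.

**(F1)** Multiplication $H^a\times H^b\to H^c$ on $X$ is bounded if $a+b>0$, $c\le\min(a,b)$ and $c<a+b-1$. For $r\geq0$, the map $\phi\mapsto(\Delta\phi,\phi|_{\partial X})$ is an isomorphism $H^{r+1}(X)\to H^{r-1}(X)\oplus H^{r+1/2}(\partial X)$.

**(F2)** Let $E\eta$ be the ordinary matched harmonic extension of a function $\eta$ on $S$. Then $P\eta=\Phi(*dE\eta)$ is the sum of its two outward normal derivatives. The operator $P$ is a nonnegative self-adjoint elliptic pseudodifferential operator of order 1, by the corresponding fact for the Dirichlet-to-Neumann operator [Ta, Ch. 7, §11]. We may therefore take $|\eta|_r=|(1+P)^r\eta|_0$.

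**(F3)** If $h$ is $K$-valued, $r>1/2$, and $\|A\|_r,\|h\cdot A\|_r\le\rho$, then $\|h\|_{r+1}\le C(r,\rho)$. This follows by bootstrapping in $dh=hA-(h\cdot A)h$. The same holds on $S$ for $r\ge0$.

**(F4)** There is a set $\mathcal F$ of smooth flat connections, bounded in every $C^m$, such that each flat $A\in\mathcal A_s$ equals $h\cdot A^\circ$ with $A^\circ\in\mathcal F$ and $h\in H^{s+1}(X,K)$.

**(F5)** (Donaldson [D2].) The quotient map from flat connections to $\mathcal M_s$ extends to a holomorphic submersion $p:\mathcal A_s\to\mathcal M_s$. Its fibres are the orbits of $\{g\in\mathcal G_s:g|_{\partial X}=1\}$. The action of $LG$ is defined by $g|_S\cdot p(A)=p(g\cdot A)$.

The appendix recalls how (F4) and (F5) follow from Donaldson's theorem for smooth data.

## 3. Existence

We solve
$$\dot A=-*d_Au \tag{4}$$
in $\mathcal A_s$ itself, without fixing a gauge. The equation is invariant under time-independent elements of $\mathcal K_s$. Put $\Delta_A=d_A^*d_A$, and let $E_A\eta$ be the matched $\Delta_A$-harmonic extension of $\eta$.

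**Lemma 1.** *The operators*
$$E_A-E:H^s(S)\to H^{s+1}(X),\qquad R(A):=*d_AE_A-*dE:H^s(S)\to H^s(X)$$
*are bounded. As functions of $A\in\mathcal A_s$ they are smooth, and they are bounded and Lipschitz on bounded sets.*

*Proof.* We have $(\Delta_A-\Delta)\phi=d^*[A,\phi]-*[A\wedge*d_A\phi]$. Since $s>1/2$, (F1) shows that $\Delta_A-\Delta$ is a continuous polynomial in $A$ with values in the bounded operators $H^{s+1/2}\to H^{s-1}$.

Let $\|A\|_s\le\rho$, and let $\phi\in H^{s+1}$ vanish on $\partial X$. By (F1) and interpolation,
$$\|\phi\|_{s+1}\le C(\|\Delta_A\phi\|_{s-1}+\|\phi\|_0).$$
By the Poincaré and Kato inequalities,
$$\|\phi\|_0^2\le C\|d_A\phi\|_0^2\le C\|\Delta_A\phi\|_{s-1}\|\phi\|_{s+1}.$$
Hence $\|\phi\|_{s+1}\le C(s,\rho)\|\Delta_A\phi\|_{s-1}$. With Dirichlet conditions, $\Delta_A$ is a compact perturbation of $\Delta$, so it is invertible with this bound. The lemma now follows from
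$$E_A-E=-\Delta_A^{-1}(\Delta_A-\Delta)E,\qquad R(A)\eta=*[A,E\eta]+*d_A(E_A-E)\eta.\qquad\square$$

Let $Z_T$ be the Banach space of paths $A\in C([0,T],\mathcal A_s)$ with $\Phi A\in L^2([0,T],H^s(S))$.

**Lemma 2.** *If $\|A_0\|_s\le\rho$, then (4) has a unique solution in $Z_T$ starting at $A_0$, for some $T=T(s,\rho)\in(0,1]$. It depends smoothly on $A_0$, is flat if $A_0$ is flat, and satisfies*
$$\|A(t)\|_s+t^{1/2}|\xi(t)|_s\le C(s,\rho)\qquad(0<t\le T).$$

*Proof.* Consider first the linear equation $\dot A+*dE\Phi A=z$, with $z\in L^1H^s$ and $T\leq1$. Its jump is $\dot\xi+P\xi=\Phi z$. By the spectral theorem and Duhamel's formula, this has a unique solution with $\xi(0)=\Phi A_0$, and
$$\|\xi\|_{C^0H^{s-1/2}}+\|\xi\|_{L^2H^s}\le C(\|A_0\|_s+\|z\|_{L^1H^s}).$$

The time integral $\eta(t)=\int_0^t\xi$ satisfies $P\eta=\xi(0)-\xi(t)+\int_0^t\Phi z$. It therefore gains a full derivative and lies in $C^0H^{s+1/2}$. So
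$$A(t)=A_0-*dE\eta(t)+\int_0^tz$$
is continuous in $H^s$ and has jump $\xi$. It is the unique solution of the linear equation, and it obeys the same bound in $Z_T$.

Equation (4) is the case $z=-R(A)\Phi A$. By Lemma 1 and Cauchy–Schwarz in time, this is a smooth map $Z_T\to L^1H^s$ whose size and Lipschitz constant on any fixed ball are $O(\sqrt T)$. The contraction principle gives existence, uniqueness, smooth dependence and a bound in $Z_T$. Flatness is preserved because $\dot F_A=-d_A*d_Au=0$.

Finally, $e^{-tP}:H^{s-1/2}\to H^s$ has norm at most $Ct^{-1/2}$. So $y=|\xi|_s$ satisfies
$$y(t)\le Ct^{-1/2}+C\int_0^t(t-t')^{-1/2}y(t')\,dt'.$$
Substituting this inequality into itself gives $y(t)\le Ct^{-1/2}+C\int_0^ty\le C't^{-1/2}$. $\square$

From now on all solutions are flat. Define the size of $A$ modulo gauge by
$$N_r(A)=\inf_k\|k\cdot A\|_r\in[0,\infty],\qquad k\in\textstyle\bigcup_{s'>1/2}\mathcal K_{s'}.$$
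If $A$ and $k\cdot A$ both lie in $\mathcal A_s$, then $k\in\mathcal K_s$ by (F3).

**Lemma 3.** *Let $A\in\mathcal A_s$ be flat, with $\xi\in H^s$. Then*

(a) *$N_{s+1/2}(A)$ is bounded in terms of $\|A\|_s$ and $|\xi|_s$;*

(b) *$N_1(A)$ is bounded in terms of $\|u\|_0$ and $\|d_Au\|_0$.*

*Proof.* Write $A=h\cdot A^\circ$ as in (F4). Put $h_\pm=h|_{S_\pm}$ and $\zeta=\mathrm{Ad}(h_+^{-1})\xi$. We claim that, for $r\ge1$, a bound on $|\zeta|_{r-1/2}$ gives a bound on $N_r(A)$.

The loop $\gamma=h_+^{-1}h_-$ carries $A^\circ|_{S_-}$ to $A^\circ|_{S_+}-\zeta\,d\theta$. By (F3) it is bounded in $H^{r+1/2}$, so it lies in a precompact subset of $C^0$. We can therefore write $\gamma=\gamma_0e^\nu$, where $\gamma_0$ belongs to a finite set of smooth loops and $\nu$ is bounded in $H^{r+1/2}$.

Contract $\gamma_0$ in a collar of $S_-$, and extend $\nu$ into the collar by a linear extension operator. This gives a map $h':X\to K$, bounded in $H^{r+1}$, with $h'_+=1$ and $h'_-=\gamma$. Then $h'h^{-1}$ is matched and carries $A$ to $h'\cdot A^\circ$, which is bounded in $H^r$. This proves the claim.

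In (a), $h$ is bounded in $H^{s+1}$ by (F3), so $\zeta$ is bounded in $H^s$. In (b), $\mathrm{Ad}(h^{-1})u$ is bounded in $H^1(X)$, so its trace $\zeta$ is bounded in $H^{1/2}$. $\square$

Write $\varepsilon=\|d_Au\|_0$ for the norm of the gradient.

**Proposition 4.** *A flat solution with $\|A_0\|_s\le\rho$ exists for all time and satisfies $\dot f=-\varepsilon^2$ for $t>0$. For every $r$ and every $t_0>0$,*
$$N_r(A(t))\le C(s,\rho,r,t_0)\qquad(t\ge t_0).$$

*Proof.* Suppose that $N_r(A(t))$ is bounded on an interval, for some $r>1/2$. Restart the flow a short fixed time before $t$, in a gauge that nearly attains $N_r$. Lemmas 2 and 3(a), with $r$ in place of $s$, then bound $N_{r+1/2}(A(t))$. Iterating gives the following smoothing property.

> **(S)** A bound for one $N_r$ with $r>1/2$ on $[t_1,t_2)$ gives bounds for every $N_{r'}$ on $[t_1+\delta,t_2)$. They depend only on the given bound and on $r$, $r'$ and $\delta>0$.

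In particular, near any positive time the solution is as regular as we please after a time-independent gauge transformation. This justifies the following gauge-invariant computations.

By (2), $\dot f=-\varepsilon^2$. The function $|u|^2$ is subharmonic, so $m:=\max_X|u|=\max_S|\xi|$. On $S$ we have $\partial_t|\xi|^2=-\Phi(*d|u|^2)$. At a maximum point of $|\xi|$, both outward normal derivatives of $|u|^2$ are nonnegative. Hence $m$ is nonincreasing.

Applying (2) with $w=*d_Au=-\dot A$ and $\phi=\dot u$, we get
$$\tfrac d{dt}\varepsilon^2=-2|\dot\xi|_0^2+2(d_Au,[\dot A,u])\le Cm\,\varepsilon^2=-Cm\,\dot f. \tag{5}$$

We may assume $t_0\le T(s,\rho)$. By Lemma 2 and (S), $m$ and $\varepsilon$ are bounded at time $t_0/2$. By the monotonicity of $m$ and by (5), they stay bounded for as long as the solution exists. Lemma 3(b) bounds $N_1$, and (S) then bounds every $N_r$ for $t\geq t_0$.

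In particular $N_s$ is bounded. So Lemma 2 always continues the solution by a fixed length of time. $\square$

**Proof of (A).** Projecting the solutions of (4) to $\mathcal M_s$ gives everything except uniqueness.

The charts of $\mathcal M_s$ are Coulomb slices $d_{A_1}^*(A-A_1)=0$. In such a chart, (1) reads
$$\dot A=-*d_Au-d_A\chi,$$
where $\chi$ vanishes on $\partial X$ and is determined by $d_{A_1}^*\dot A=0$. The jump of this equation is $\dot\xi+P\xi=-\Phi R(A)\xi$.

By (2), the operator $\Phi R(A):H^s\to H^{s-1/2}$ is symmetric. By duality and interpolation it is bounded $H^{s-1/2}\to H^{s-1}$. Thus, for any solution that is continuous in $H^s$, the jump equation makes sense and its right side is locally bounded in $H^{s-1}$. The spectral theorem gives $\xi\in L^2H^s$.

It follows that $d_{A_1}^*d_A\chi=\pm*[(A-A_1)\wedge d_Au]$ lies in $L^2H^{s-1}$, so $\chi\in L^2H^{s+1}$. Solve $\dot k=\chi k$ with $k(0)=1$. Then $k^{-1}\cdot A$ represents the same path in $\mathcal M_s$, lies in $Z_T$, and solves (4). Lemma 2 gives uniqueness. $\square$

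The critical points of $f$ are exactly the stationary solutions. Indeed, if $d_Au=0$, then $df=0$ by (2). Conversely, suppose $df=0$. Testing on $d_A\phi$ with $\phi|_{S_-}=0$ shows that $\xi$ is parallel along $S_+$, so $\xi\in H^{s+1/2}$. We can then test on $*d_Au$, and obtain $d_Au=0$.

## 4. Convergence

Call a set of flat connections *tame* if every $N_r$ is bounded on it. On a tame set, Lemma 1 bounds $d_Au$ in any given Sobolev norm, in a suitable gauge. Interpolate such a bound with $\|d_Au\|_0=\varepsilon$. For any $r$ and any $a\in(0,1)$, we get a gauge in which
$$\|A\|_r\le C,\qquad\|d_Au\|_r\le C\varepsilon^a. \tag{6}$$

We need the Chern–Weil formula for the cut surface. Let $A$ be flat. Let $\Pi$ be a matched $C^2$ family of orthogonal projections in a unitary representation of $K$. Its image is a vector bundle on $\Sigma$.

Over $X$, the connections $\Pi d_A$ and $\Pi d$ on this bundle differ by $\Pi A\Pi$. Comparing the traces of their curvatures gives
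$$\operatorname{tr}(\Pi\,d_A\Pi\wedge d_A\Pi)=\operatorname{tr}(\Pi\,d\Pi\wedge d\Pi)+d\operatorname{tr}(\Pi A).$$
Integrating over $X$, we obtain
$$2\pi\deg(\operatorname{im}\Pi)=\int_S\operatorname{tr}(-i\xi\,\Pi)+i\int_X\operatorname{tr}(\Pi\,d_A\Pi\wedge d_A\Pi). \tag{7}$$

Let $\mathfrak t\subset\mathfrak k$ be a Cartan subalgebra, with simple roots $\alpha_j$ and fundamental weights $\varpi_j$. We regard a weight $\mu$ as a real linear form, so that $y\in\mathfrak t$ acts on its weight space by $i\mu(y)$. Define
$$D=\Big\{\tfrac12|\tau|^2:\ \tau\in\mathfrak t,\ \text{and for each }j\text{ either }\alpha_j(\tau)=0\text{ or }\varpi_j(\tau)\in2\pi\mathbb Z\Big\}.$$

For any set $J$ of indices, the forms $\varpi_j$ ($j\in J$) and $\alpha_j$ ($j\notin J$) are a basis of $\mathfrak t^*$, because the two families are mutually orthogonal. The admissible $\tau$ therefore form a finite union of lattices. Hence $D$ is closed and discrete.

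**Proposition 5 (gradient inequality).** *On a tame set, $\operatorname{dist}(f(A),D)\le C\varepsilon^{4/3}$.*

*Proof.* Let $q:\mathfrak k\to\mathfrak t$ send an element to its conjugate in the closed positive chamber. This map is $\mathrm{Ad}$-invariant and 1-Lipschitz. So $q(u)$ is Lipschitz on $\Sigma$, with constant at most $\sup|d_Au|$.

Put $\lambda=\int_Sq(\xi)$. By (6) with $r=2$ and $a=2/3$, there is a constant $C_0\geq1$ such that $\delta=C_0\varepsilon^{2/3}$ satisfies
$$|q(u)-\lambda|\le\delta,\qquad|\alpha_j(q(u)-\lambda)|\le\delta$$
everywhere, for all $j$. Let $J=\{j:\alpha_j(\lambda)>2\delta\}$.

Fix $j\in J$, and consider the irreducible representation with highest weight $\varpi_j$. Each of its other weights is $\varpi_j-\alpha_j$ minus a possibly empty sum of simple roots. So the top eigenvalue $\varpi_j(q(u))$ of $-iu$ is simple, and it is separated from the other eigenvalues by at least $\alpha_j(q(u))\ge\alpha_j(\lambda)/2$.

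The corresponding spectral projection $\Pi$ is therefore matched and satisfies $|d_A\Pi|\le C|d_Au|/\alpha_j(\lambda)$. Let $n_j\in\mathbb Z$ be the degree of its image. By (7),
$$|\varpi_j(\lambda)-2\pi n_j|\le\frac{C\varepsilon^2}{\alpha_j(\lambda)^2}\le\frac{C\delta^2}{\alpha_j(\lambda)}\le C\delta. \tag{8}$$

Define $\tau$ by $\varpi_j(\tau)=2\pi n_j$ for $j\in J$, and $\alpha_j(\tau)=0$ for $j\notin J$. Then $\frac12|\tau|^2\in D$ and $|\lambda-\tau|\le C\delta$. Expanding $\lambda-\tau$ in simple coroots gives
$$\langle\lambda,\lambda-\tau\rangle=\sum_j\frac{2}{|\alpha_j|^2}\,\alpha_j(\lambda)\,\varpi_j(\lambda-\tau)=O(\delta^2).$$
Here the terms with $j\in J$ are controlled by (8), and in the other terms both variable factors are $O(\delta)$. Thus $|\lambda|^2=|\tau|^2+O(\delta^2)$. Finally,
$$2f(A)=\int_S|q(\xi)|^2=|\lambda|^2+\int_S|q(\xi)-\lambda|^2=|\tau|^2+O(\delta^2).\qquad\square$$

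Put $f_\infty(x)=\lim_{t\to\infty}f(x_t)$. Since $\int_0^\infty\varepsilon^2<\infty$, Propositions 4 and 5 show that $f_\infty$ takes values in $D$. In particular all critical values lie in $D$. For $\kappa\in D$, let $\mathcal M^\kappa=\{f_\infty=\kappa\}$.

**Proposition 6.** *Every flat solution of (4) converges in $H^s$, at the rate $O(t^{-\beta})$ for every $\beta<1/2$. The convergence is locally uniform among initial values with $f_\infty=\kappa$.*

*Proof.* Fix a solution $A_*(t)$ with $f_\infty=\kappa$. Consider the solutions with $f_\infty=\kappa$ that start in a small neighbourhood $U$ of $A_*(0)$. Their values for $t\ge1$ form a tame set.

Choose $t_1\ge1$ large, and shrink $U$ so that $\kappa$ is the point of $D$ nearest to $f(A(t_1))$ for all these solutions. For $t\ge t_1$, Proposition 5 shows that $y=f(A(t))-\kappa$ satisfies
$$\dot y=-\varepsilon^2\le-y^{3/2}/C.$$
Hence $y\le Ct^{-2}$ for $t\ge2t_1$.

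Take $a\in(2/3,1)$ and put $\beta=3a/2-1$. Hölder's inequality gives $\int_t^{2t}\varepsilon^a\le t^{1-a/2}y(t)^{a/2}\le Ct^{-\beta}$. Summing over dyadic intervals,
$$\int_t^\infty\varepsilon^a\le Ct^{-\beta}. \tag{9}$$

Choose $\rho$ with $N_s<\rho$ on our tame set. By (6) and (F3), there is a constant $C_1$ such that
$$\|\dot A\|_s\le C_1\varepsilon^a\quad\text{in any gauge in which }\|A\|_s\le\rho+1. \tag{10}$$
By (9), we can choose $T$ such that $C_1\int_T^\infty\varepsilon^a<1$ for all our solutions.

Choose $k\in\mathcal K_s$ with $\|k\cdot A_*(T)\|_s<\rho$. Shrink $U$ again so that $\|k\cdot A(T)\|_s<\rho$ for all our solutions. By (10), $k\cdot A(t)$ cannot leave the ball of radius $\rho+1$ after time $T$. So (10) holds for it for all $t\ge T$, and (9) gives uniform convergence. $\square$

**Proof of (B).** By continuity of the flow, the limit is stationary, hence critical. By locally uniform convergence, $(t,x)\mapsto x_t$ is continuous on $[0,\infty]\times\mathcal M^\kappa$.

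Since $D$ is discrete, $f$ has a constant value $\kappa$ on $\Gamma$. Thus $\mathcal M_\Gamma\subset\mathcal M^\kappa$. The flow preserves $\mathcal M_\Gamma$ and fixes $\Gamma$ pointwise, so it is the required retraction. $\square$

## 5. The strata

### Complex orbits

**Lemma 7.** *A matched function $g\in H^1(X)$ with $\bar\partial g\in H^s(X)$ lies in $H^{s+1}(X)$.*

*Proof.* Let $\gamma=g|_S$. Since $\Delta g\in H^{s-1}$, (F1) gives $g-E\gamma\in H^{s+1}$. So the closed form
$$w=2i\,\bar\partial E\gamma=i\,dE\gamma+*dE\gamma$$
lies in $H^s$. For smooth $\phi$ on $\Sigma$ we have $\int_X d\phi\wedge dE\gamma=0$. Hence
$$\int_S\phi\,\Phi w=\int_Xd\phi\wedge*dE\gamma=\int_S\phi\,P\gamma.$$
Thus $P\gamma=\Phi w\in H^{s-1/2}$, and so $\gamma\in H^{s+1/2}$. $\square$

**Lemma 8.** (a) *A solution of (4) stays in one $\mathcal G_s$-orbit.*

(b) *If two flat solutions start in the same $\mathcal G_s$-orbit, their limits lie in the same $\mathcal K_s$-orbit.*

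*Proof.* (a) Locally in time $u\in L^2H^{s+1/2}$, and $H^{s+1/2}(X)$ is an algebra. So $\dot g=iug$, $g(0)=1$, has a matched $G$-valued solution in $H^{s+1/2}$. Put
$$Y=\bar\partial g+A^{0,1}g-gA_0^{0,1}.$$
Since $\dot A^{0,1}=-i\bar\partial_Au$, we have $\dot Y=iuY$. Thus $Y=0$, which says that $A(t)=g(t)\cdot A_0$. It also shows that $\bar\partial g\in H^s$, so $g(t)\in\mathcal G_s$ by Lemma 7.

(b) Call the solutions $A$ and $A'$. By (a), $A'(t)=g(t)\cdot A(t)$ with $\dot g=i(u'g-gu)$. The matrix $g$ is a matched holomorphic section for the flat connection $\nabla g=dg+A'g-gA$. The jump of this connection is $\Xi g=\xi'g-g\xi$, and on $S$ we have $\dot g=i\,\Xi g$. So (3) gives
$$\frac d{dt}\int_S|g|^2=-2\|\nabla g\|_0^2. \tag{11}$$

Hence $\int_S|g|^2$ is bounded, and $\|\nabla g\|_0\to0$ along some sequence $t_j\to\infty$. Along this sequence, the Kato and Poincaré inequalities bound $|g|$ in $H^1\subset L^4$. Since $A$ and $A'$ converge in $L^4$, the matrices $g(t_j)$ are bounded in $H^1$.

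A subsequence converges weakly in $H^1$, strongly in $L^4$, and almost everywhere. Its limit $g_\infty$ is matched, and it is $G$-valued because $G$ is closed in the space of matrices. It satisfies
$$dg_\infty+A'_\infty g_\infty-g_\infty A_\infty=0.$$
So $g_\infty$ has constant norm, and $g_\infty^*g_\infty$ is $A_\infty$-parallel. The unitary part $k=g_\infty(g_\infty^*g_\infty)^{-1/2}$ therefore satisfies the same equation. Thus $A'_\infty=k\cdot A_\infty$, and $k\in\mathcal K_s$ by (F3). $\square$

The group $LK$ is connected, so it preserves each $\Gamma$. By Lemma 8(b) and (F5), each $\mathcal M_\Gamma$ is $LG$-invariant.

We extend $f_\infty$ to a $\mathcal G_s$-invariant function on all of $\mathcal A_s$ by composing with $p$.

### The local model

**Proposition 9.** *The set $\mathcal M^\kappa$ is a complex submanifold of $\mathcal M_s$. At a critical point where $u$ is conjugate to $\tau\in\mathfrak t$, its complex codimension is*
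$$\sum_{\text{roots }\alpha,\ \alpha(\tau)>0}\Big(\frac{\alpha(\tau)}{2\pi}+g_\Sigma-1\Big).$$

*Proof.* **Reductions.** Since $p$ is a surjective holomorphic submersion, it suffices to treat $W_s=\{A\in\mathcal A_s:f_\infty(A)=\kappa\}$.

We may assume $s\le1$. Indeed, for $s>1$ we have $W_s=W_1\cap\mathcal A_s$, and a holomorphic submersion to $\mathbb C^d$ remains one when restricted to the dense subspace $\mathcal A_s\subset\mathcal A_1$.

By (F5), Lemma 8(a) and (B), every $\mathcal G_s$-orbit in $W_s$ has in its closure a critical connection $B$ with $f(B)=\kappa$. So it suffices to work near such a $B$. By Proposition 4 we may take $B\in H^3$.

**An identity.** The function $u$ belonging to $B$ is parallel. So the Hermitian operator $\Theta=-i\operatorname{ad}u$ on $\mathfrak g=\operatorname{Lie}G$ has constant eigenvalues. It splits $\Sigma\times\mathfrak g$ into parallel subbundles $\mathfrak g_{\ge0}\oplus\mathfrak g_-$, according to the sign of the eigenvalue. On $\mathfrak k$-valued 1-forms, $\Theta$ is the operator $-*\operatorname{ad}u$.

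If $B+w$ is flat, then $d_Bw=-\frac12[w\wedge w]$. By (2),
$$\int_S\langle\Phi w,u\rangle=-\tfrac12\int_X\langle u,[w\wedge w]\rangle=\tfrac12(w,\Theta w).$$
Therefore, for every flat $B+w$,
$$f(B+w)=\kappa+\tfrac12(w,\Theta w)+\tfrac12|\Phi w|_0^2. \tag{12}$$

**A chart.** On the closed surface, $\bar\partial_B:H^1(\Sigma,\mathfrak g)\to L^2$ is a compact perturbation of $\bar\partial$, so it is Fredholm. Let $V$ be the orthogonal complement of its image. This is a finite-dimensional complex space of forms with $d_Bv=d_B^*v=0$.

Since $B$ is bounded, elliptic regularity on $\Sigma$ gives $V\subset H^1(\Sigma)$. In particular $\Phi v=0$ for $v\in V$. As $\Theta$ commutes with $\bar\partial_B$, we have a splitting $V=V_{\ge0}\oplus V_-$.

By Lemma 7, every $H^s$ form on $X$ lies in $\bar\partial_B(\operatorname{Lie}\mathcal G_s)\oplus V$. Let $\zeta$ range over a closed complex complement of $\ker\bar\partial_B$ in $\operatorname{Lie}\mathcal G_s$. By the inverse function theorem,
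$$(\zeta,v)\mapsto e^\zeta\cdot(B+v)$$
is a holomorphic chart of $\mathcal A_s$ at $B$. We show that in this chart $W_s$ is $\{v_-=0\}$ near the origin. By invariance we may take $\zeta=0$.

**If $v$ is small and $v_-=0$, then $f_\infty(B+v)=\kappa$.** Let $g\cdot(B+v)$ be any flat connection in the $\mathcal G_s$-orbit of $B+v$. Let $\mathfrak k_u$ be the centralizer of $u$. We use the generalized Iwasawa decomposition
$$G=K\exp(i\mathfrak k_u)\exp(\mathfrak g_{>0}),$$
which is a diffeomorphism depending smoothly on $u$ within its adjoint orbit. Applied pointwise, it gives $g=kb$ with $k\in\mathcal K_s$, where $b$ takes values in the parabolic subgroups with Lie algebras $\mathfrak g_{\geq0}$.

These subgroups are parallel. So $b\cdot(B+v)=B+w$, where
$$w^{0,1}=\mathrm{Ad}(b)v^{0,1}-(\bar\partial_Bb)b^{-1}$$
takes values in $\mathfrak g_{\ge0}$. By (12), $f(g\cdot(B+v))=f(B+w)\ge\kappa$.

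Lemma 8(a) now gives
$$\kappa\le f_\infty(B+v)\le f(p(B+v)).$$
For small $v$ the right side is less than the next element of $D$. Hence $f_\infty(B+v)=\kappa$.

**If $v$ is small and $v_-\ne0$, then $f_\infty(B+v)<\kappa$.** Put $\varphi(v)=f(p(B+v))$. Since $d_Bv=0$, the vector $v$ is tangent to the manifold of flat connections. So $p(B+v)$ has a flat representative $B+v+O(|v|^2)$ in $H^s$. Here $|v|$ is the $L^2$ norm on $V$. By (12) and $\Phi v=0$,
$$\varphi(v)=\kappa+\tfrac12(v,\Theta v)+O(|v|^3).$$

Thus $\varphi<\kappa$ on a small sphere $|v_-|=r$ in $V_-$. By compactness, there is $r'>0$ such that $\varphi<\kappa$ on the set
$$\{|v_-|=r,\ |v_{\ge0}|<r'\}.$$

The element $e^{itu}\in\mathcal G_s$ sends $B+v$ to $B+e^{-t\Theta}v$. For $t>0$ this does not increase $|v_{\ge0}|$, and it expands $v_-$ exponentially. So if $0<|v_-|<r$ and $|v_{\ge0}|<r'$, some $e^{-t\Theta}v$ lies in the set above. By invariance,
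$$f_\infty(B+v)\le\varphi(e^{-t\Theta}v)<\kappa.$$

**The codimension.** The codimension is $\dim V_-$, the dimension of the cokernel of $\bar\partial_B$ on $\mathfrak g_-$. By (3), a holomorphic section $\sigma$ of $\mathfrak g_-$ satisfies
$$\|d_B\sigma\|_0^2=\int_S\langle\Theta\sigma,\sigma\rangle\le0.$$
So $\sigma$ is parallel and vanishes on $S$, and the kernel is zero.

By (7), $2\pi\deg\mathfrak g_-=-\sum_{\alpha(\tau)>0}\alpha(\tau)$. The formula now follows from Riemann–Roch. That theorem applies because $\mathfrak g_-$ is Lipschitz isomorphic to a smooth bundle on $\Sigma$, on which $\bar\partial_B$ becomes a smooth Cauchy–Riemann operator plus a bounded term of order zero. $\square$

**Proof of (C).** The map $x\mapsto x_\infty$ is continuous on $\mathcal M^\kappa$, and each $\mathcal M_\Gamma$ is connected by (B). So the strata with $f(\Gamma)=\kappa$ are exactly the connected components of the manifold $\mathcal M^\kappa$. They are therefore open in $\mathcal M^\kappa$, and they are complex submanifolds of finite codimension. Invariance was proved after Lemma 8. For $\kappa=0$ we have $\tau=0$, so $\mathcal M^0$ is open.

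Since $K$ is semisimple, a bound on the codimension bounds $\kappa=\frac12|\tau|^2$. Critical connections satisfy $|u|^2=2f$ and $d_Au=0$. By Lemma 3(b) and (S), those with $f\le\kappa$ form a tame set. Hence the corresponding part of the critical set is compact modulo $LK$.

Each component $\Gamma=\mathcal M_\Gamma\cap\operatorname{crit}f$ is $LK$-invariant and open in the critical set. So only finitely many components have $f\le\kappa$. This completes the proof of the theorem. $\square$

## Appendix. Facts (F4) and (F5) in Sobolev class

Donaldson's theorem [D2] states that every smooth connection on $X$ is carried to a flat one by a smooth $g:X\to G$ with $g|_{\partial X}=1$. Here is the routine passage to $H^s$; compare [AB, §14].

*Existence of flat representatives.* The group $\{g\in H^{s+1}(X,G):g(\partial X)\subset K\}$ acts infinitesimally at $A$ by
$$(\phi,\psi)\mapsto-d_A\phi-*d_A\psi,\qquad\psi|_{\partial X}=0.$$
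This operator is Fredholm, by Hodge theory for $A=0$ and by compact perturbation in general. Choose a finite-dimensional complement of its image consisting of smooth forms $\nu$.

The map $(g,\nu)\mapsto g\cdot A+\nu$ covers a neighbourhood of $A$, and this neighbourhood contains a smooth connection. So some $g\cdot A$ is smooth, and by Donaldson's theorem we may take it to be smooth and flat. Write $g=ke^{i\psi}$ in polar form. Then $\psi$ vanishes on $\partial X$, and $e^{i\psi}\cdot A$ is flat.

*Uniqueness.* Suppose that $A$ and $g\cdot A$ are both flat and that $g(\partial X)\subset K$. Then $\operatorname{tr}g^*g$ is subharmonic, being the squared norm of a holomorphic section of a flat bundle. It equals $n$ on $\partial X$. Since $\det g=1$, it is at least $n$ everywhere, with equality only where $g$ is unitary. So $g$ is $K$-valued.

*Fact (F5).* The two preceding paragraphs define $p$. Near a flat $A$, the implicit function theorem and the invertibility of $\Delta_A$ show that $p(A')=[e^{i\psi(A')}\cdot A']$, with $\psi$ depending smoothly on $A'$. The derivative of $p$ at $A$ is the orthogonal projection onto $\ker d_A\cap\ker d_A^*$. This is surjective and commutes with $*$.

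*Fact (F4).* The same two paragraphs show that each flat connection is gauge equivalent to a smooth one. It is therefore determined up to gauge by its holonomy. The components of $X$ have free fundamental groups, so the holonomies range over a compact manifold $K^N$. The associated flat bundles form a smooth family of trivial bundles over $K^N$. Trivializing this family over finitely many closed balls covering $K^N$ gives $\mathcal F$.
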